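\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\Sn}{\mathcal S^n}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Makeev's universal cover conjecture]{Symmetrizations of the simplex and the failure of Makeev's universal cover conjecture in all dimensions above three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slabs of width 1 orthogonal to the edges of a regular $n$-simplex $S$ intersect in a dilatation of the harmonic mean of $S$ and $-S$. Makeev conjectured that every set of diameter 1 lies in a congruent copy of this polytope, which is known for $n\le3$. We disprove the conjecture for every $n\ge4$, using smooth bodies of constant width arbitrarily close to a ball. In the same dimensions we obtain convex bodies in which no affine image of the arithmetic mean of $S$ and $-S$ can be inscribed.
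\end{abstract}

\maketitle

\section{Introduction and Notation}

A classical theorem of P\'al \cite{Pa} says that every planar set of diameter 1 fits into a regular hexagon of width 1. In general, $U\subset\R^n$ is a \emph{universal cover} if every set of diameter 1 is contained in a congruent copy of $U$. Such covers are the subject of Lebesgue's covering problem and a standard tool for Borsuk's partition problem in low dimensions.

Let $\K^n$ be the family of \emph{convex bodies} in $\R^n$. For $C\in\K^n$ with $0$ in its interior and polar $C^\circ$, the \emph{arithmetic mean} of $C$ and $-C$ is $\frac{C-C}2$, and their \emph{harmonic mean} is $\left(\frac{C^\circ-C^\circ}2\right)^\circ$. A body has \emph{constant width} 1 if this arithmetic mean is the Euclidean ball of radius $\frac12$.

Brandenberg, von Dichter and Gonz\'alez Merino determined the optimal containment factors between such symmetrizations. For a simplex $S=\conv(\{v^0,\dots,v^n\})$ with centroid $0$, their result \cite[Theorem 1.3 (v)]{BDG} says that the harmonic mean has to be dilated by exactly $\frac{n+1}2$ to cover $\conv(S\cup(-S))$. If $S$ is regular with edges of length 1, then $S^\circ=-2(n+1)S$, and the covering body is
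\begin{equation}\label{eq:U}
U(S):=\frac{n+1}2\left(\frac{S^\circ-S^\circ}2\right)^\circ=\left\{x\in\R^n:(v^j-v^l)^Tx\le\tfrac12\text{ for all }j\ne l\right\}.
\end{equation}
This polytope is P\'al's hexagon for $n=2$ and a rhombic dodecahedron for $n=3$. In 1994, Makeev \cite{M1} conjectured that it is a universal cover in every dimension. The three-dimensional case was proved independently by Makeev \cite{M3}, by Hausel, Makai and Sz\H ucs \cite{HMS}, and by Kuperberg \cite{Ku}.

\begin{proposition}\label{prop:low}
For $n\le3$ the polytope $U(S)$ is a universal cover.
\end{proposition}

The proofs are topological. Kuperberg showed that the homological count of covering positions is odd for $n=3$ and zero in higher dimensions, which leaves the conjecture undecided there. We are not aware of an earlier solution for any $n\ge4$. Our main result settles all these cases. We call a polytope \emph{circumscribed} about $K$ if it contains $K$ and each of its facets meets $K$.

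\begin{thm}\label{thm:cover}
Let $n\ge4$. There exist smooth bodies $K\in\K^n$ of constant width 1, arbitrarily close to a ball, such that
\begin{enumerate}[(i)]
\item no congruent copy of $U(S)$ contains $K$, and
\item no affine image of $U(S)$ is circumscribed about $K$.
\end{enumerate}
Hence $U(S)$ is a universal cover if and only if $n\le3$.
\end{thm}

\begin{cor}\label{cor:finite}
For every $n\ge4$ there exist $\rho>1$ and a finite set of diameter 1 in $\R^n$ which lies in no congruent copy of $\rho\,U(S)$.
\end{cor}

There is a dual question for the arithmetic mean. A polytope is \emph{inscribed} in $K$ if all its vertices lie on the boundary of $K$. Every planar convex body has an inscribed affine regular hexagon, as Besicovitch \cite{Be} used in his work on asymmetry. In $\R^3$, Makeev \cite{M2} inscribed an affine cuboctahedron in every convex body outside a special class of possible exceptions. Both polytopes are affine images of $\frac{S-S}2$, and this pattern ends in dimension three as well.

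\begin{thm}\label{thm:inscribed}
Let $n\ge4$. There exist smooth, strictly convex bodies $K\in\K^n$, arbitrarily close to a ball, in which no non-singular affine image of $\frac{S-S}2$ is inscribed.
\end{thm}

Both theorems follow from a statement about odd functions. Let $\Sn$ be the set of regular simplices with edge length 1, centroid $0$ and numbered vertices $v^0,\dots,v^n$. Write $\E(S)=\{v^j-v^l:j\neq l\}$ for the set of \emph{edge vectors} of $S\in\Sn$. We say that $S$ is \emph{admissible} for an odd function $f$ if there is $x\in\R^n$ with
\begin{equation}\label{eq:adm}
f(u)=x^Tu\quad\text{for all }u\in\E(S).
\end{equation}

\begin{thm}\label{thm:odd}
For every $n\ge4$ there exists an odd polynomial on $\R^n$ for which no $S\in\Sn$ is admissible.
\end{thm}

Our first step resembles the idea behind \cite[Theorem 1.2]{BDG}: a point in which two means touch forces a common supporting hyperplane on the bodies that were averaged. Here the arithmetic mean of $K$ and $-K$ touches every facet of the harmonic mean \eqref{eq:U}. A covering of $K$ therefore amounts to the touching conditions \eqref{eq:adm}, a reformulation that also underlies \cite{HMS,Ku}.

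After eliminating $x$, there are $\binom n2$ equations on the $\binom n2$-dimensional manifold $\Sn$. We remove one unknown by making $f$ invariant under a circle of rotations. Dimension counts are familiar from counterexamples to Knaster's conjecture, see \cite{BB,Ch}. The difficulty in our setting is that equations disappear when several edge vectors lie on one orbit. Sections \ref{sec:count} and \ref{sec:flat} show that at least as many unknowns disappear with them. The argument applies to almost every member of an explicit space of polynomials, but does not single out one of them.

We write $\|\cdot\|$ for the \emph{Euclidean norm}, $\B_2$ for its \emph{unit ball}, and $h_K$ for the \emph{support function} of $K$. The \emph{circumradius} $R(A,C)$ is the least $\rho\ge0$ such that a translate of $\rho C$ contains the compact set $A$. An \emph{edge} is an unordered pair $\{j,l\}$ of indices. The value of an even function on this edge is its value at $\pm(v^j-v^l)$. All dimensions are taken over $\R$.

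\section{Preliminary results and lemmas}

We need two elementary properties of regular simplices.

\begin{lemma}\label{lem:simplex}
Let $S\in\Sn$.
\begin{enumerate}[(i)]
\item Any prescribed values on the edges of $S$ are taken by exactly one quadratic form on $\R^n$.
\item If $\|a\|=1$, then the vertices of any translate of $S$ satisfy
\begin{equation}\label{eq:var}
\sum_{j=0}^n(a^Tv^j)^2-\frac1{n+1}\Big(\sum_{j=0}^na^Tv^j\Big)^2=\frac12 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A form that is zero on all edges vanishes on the basis $v^j-v^0$, $j\ge1$, and on the differences of these vectors. By polarization it is zero. Since there are $\binom{n+1}2$ edges, (i) follows.

The left side of \eqref{eq:var} is translation invariant. Realize the vertices as the unit vectors of $\R^{n+1}$ divided by $\sqrt2$. Then $a$ has coordinate sum zero, and (ii) is immediate.
\end{proof}

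The next lemma transfers the touching conditions from the arithmetic mean to the body itself.

\begin{lemma}\label{lem:touch}
Let $S\in\Sn$, and let $K\in\K^n$ satisfy $h_K=\frac12+f$ on the unit sphere, where $f$ is odd.
\begin{enumerate}[(i)]
\item If a translate of $U(S)$ contains $K$, then $S$ is admissible for $f$.
\item Every affine image of $U(S)$ circumscribed about $K$ is congruent to $U(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\frac{K-K}2=\frac12\B_2\subset U(S)$. For $u\in\E(S)$, the point $\frac u2$ gives equality in exactly one of the inequalities in \eqref{eq:U}. Thus each of them defines a facet, and the ball touches this facet.

If $K\subset x+U(S)$, then $\frac12\pm f(u)\le\frac12\pm x^Tu$ for every $u\in\E(S)$. The two signs together give \eqref{eq:adm}, which proves (i).

Now let $x+LU(S)$ be circumscribed about $K$, where $L\in\mathrm{GL}(n)$. Its facet normals are $a=(L^{-1})^Tu$, $u\in\E(S)$, and $\|a\|=h_K(a)+h_K(-a)=1$. By Lemma \ref{lem:simplex} (i), $(L^{-1})^T$ is orthogonal, and so is $L$.
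\end{proof}

Finally, we recall standard consequences of the Tarski--Seidenberg theorem, stratification and semialgebraic triviality, see \cite[Chapters 2 and 9]{BCR}.

\begin{proposition}\label{prop:sa}
Let $A$ be a non-empty semialgebraic set.
\begin{enumerate}[(i)]
\item $A$ has a \emph{regular point}, that is, a point near which $A$ is a smooth manifold of dimension $\dim A$.
\item The image $A'$ of $A$ under a polynomial map is semialgebraic. If all non-empty fibres in $A$ have dimension at most $d$, then $\dim A\le\dim A'+d$. If they all have dimension at least $d$, then $\dim A\ge\dim A'+d$.
\end{enumerate}
\end{proposition}

\section{Counting the touching conditions}\label{sec:count}

From now on let $n\ge4$ and $m=n-4$. We decompose $\R^n=E_1\oplus E_2\oplus F$ orthogonally, with $E_1,E_2\cong\C$ and $F\cong\R^m$. For $u=(z_1,z_2,w)$ put
\[
R_\theta u=(e^{\ii\theta}z_1,e^{2\ii\theta}z_2,w),\qquad\tau(u)=z_1^2\,\overline{z_2},\qquad\pi(u)=(|z_1|^2,|z_2|^2,\tau(u),w).
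\]
Then $\pi\circ R_\theta=\pi$. Let $\F$ be the finite-dimensional space of all functions
\[
u\mapsto\tfrac12\big(p(\pi(u))-p(\pi(-u))\big),
\]
where $p$ is a real polynomial of degree at most $n(n+1)$ on $\R^2\times\C\times F$. The members of $\F$ are odd polynomials, invariant under all $R_\theta$.

The \emph{type} of $S\in\Sn$ records for which indices $\pi(v^j-v^l)=\pi(v^{j'}-v^{l'})$, and which of the three components $z_1,z_2,w$ of each $v^j-v^l$ vanish. The types partition $\Sn$ into finitely many semialgebraic sets, each invariant under $\mathrm{SO}(2)\times\mathrm{SO}(2)\times\mathrm O(m)$. We fix one of them and call it $\Sigma$.

Let $S\in\Sigma$. Two edges with vectors $u,u'$ are \emph{equivalent} if $\pi(u)=\pi(u')$ or $\pi(u)=\pi(-u')$. This means that $|z_1|$ and $|z_2|$ agree, while $(\tau,w)$ agrees up to a common sign. Let $q$ be the number of equivalence classes.

An edge is \emph{flat} if its vector $u$ lies in $E_1\cup E_2$, which is the same as $\pi(u)=\pi(-u)$. The flat edges in either plane, if there are any, form one class. Let $\nu\in\{0,1,2\}$ be the number of flat classes. Finally, put
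\[
X=\{x\in\R^n:x^Tu=x^Tu'\text{ for all }u,u'\in\E(S)\text{ with }\pi(u)=\pi(u')\}.
\]
This subspace contains $F$ and is orthogonal to all flat edges. We write $X=X_0\oplus F$ with $X_0\subset E_1\oplus E_2$. The numbers $q$, $\nu$ and $\dim X$ depend only on $\Sigma$.

\begin{lemma}\label{lem:codim}
For $S\in\Sigma$, the functions in $\F$ for which $S$ is admissible form a subspace of codimension $q-\nu-\dim X$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of odd functions on $\E(S)$ that factor through $\pi$. Such a function vanishes on flat edges and has one free value for each other class. Hence $\dim Y=q-\nu$. The set $\pi(\E(S))$ has at most $n(n+1)$ points, so polynomial interpolation shows that the restriction map $\F\to Y$ is onto. The members of $Y$ of the form $u\mapsto x^Tu$ are those with $x\in X$, and they determine $x$.
\end{proof}

Our goal is to show for every type that
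\begin{equation}\label{eq:goal}
q-\nu\ \ge\ \dim\Sigma+\dim X .
\end{equation}
We will bound $q$ from below by exhibiting many quadratic forms that are constant on classes.

If $\{j,j'\}$ is flat and $l$ is a third index, we call $\{j,l\}$ and $\{j',l\}$ a \emph{mirror pair}. Equivalence and mirror pairs together generate a coarser partition of the edges. We call its parts \emph{blocks} and denote their number by $q'\le q$. The blocks depend only on $\Sigma$. Let $W$ be the space of quadratic forms that are constant on each block of $S$. By Lemma \ref{lem:simplex} (i), $\dim W=q'$.

A mirror pair is interchanged by the reflection in the hyperplane orthogonal to its flat edge. This reflection preserves $|z_1|$ and $|z_2|$ and fixes $X$ pointwise. Therefore $W$ contains
\begin{equation}\label{eq:forms}
|z_1|^2,\qquad|z_2|^2,\qquad(x^Tu)(y^Tu)\quad(x,y\in X).
\end{equation}

Now let $S$ be a regular point of $\Sigma$. As $\mathrm O(n)$ acts freely and transitively on $\Sn$, we identify tangent vectors at $S$ with skew-symmetric matrices $A$, moving each edge vector $u$ with velocity $Au$. Let $T$ consist of the matrices tangent to $\Sigma$ whose three diagonal blocks with respect to $E_1\oplus E_2\oplus F$ vanish, and let $T_0=\{A\in T:AF=0\}$. The invariance of $\Sigma$ gives
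\begin{equation}\label{eq:T}
\dim\Sigma=2+\binom m2+\dim T.
\end{equation}
The form $|z_1|^2$ is constant on blocks throughout $\Sigma$. Differentiating, we obtain
\[
Q_A(u):=(z_1,0,0)^TAu\in W\qquad\text{for all }A\in T.
\]
Note that $Q_A$ vanishes on $E_1$ and on $E_2$.

\begin{lemma}\label{lem:forms}
We have $q'\ge\dim\Sigma+\dim X$. If equality holds, then at every regular point of $\Sigma$
\begin{enumerate}[(i)]
\item $W$ is spanned by the forms \eqref{eq:forms} and the forms $Q_A$, $A\in T_0$, and
\item $xy^T-yx^T\in T$ for all $x\in X_0$ and $y\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\dim X_0$ and $A\in T$. If $\pi(u)=\pi(u')$, then $u-u'$ stays orthogonal to $F$ throughout $\Sigma$, so $A(u-u')\perp F$. By skew-symmetry $AF\subset X$, and hence $AF\subset X_0$. Thus
\begin{equation}\label{eq:T0}
\dim T\le km+\dim T_0,
\end{equation}
with equality only if every linear map $F\to X_0$ is the restriction of some $A\in T$.

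We consider four subspaces of $W$. Let $W_1$ be spanned by the products $(x^Tu)(y^Tu)$ with $x\in X$ and $y\in F$. It has dimension $\binom{m+1}2+km$. Let $W_2$ be spanned by $|z_1|^2$ and $|z_2|^2$. Let $W_3=\{Q_A:A\in T_0\}$. Its members are bilinear in $z_1$ and $z_2$, and $\dim W_3=\dim T_0$.

For the fourth, let $N$ assign to a quadratic form the traceless parts of its restrictions to $E_1$ and $E_2$. If $x=(x_1,x_2,0)$, then $N((x^Tu)^2)$ may be identified with $(x_1^2,x_2^2)\in\C^2$. The polynomial map $x\mapsto(x_1^2,x_2^2)$ has finite fibres, so the image of $X_0$ spans a space of dimension at least $k$. Hence $k$ of the squares $(x^Tu)^2$, $x\in X_0$, span a $k$-dimensional space $W_4$ on which $N$ is injective.

The sum $W_1+W_2+W_3+W_4$ is direct. Indeed, $N$ vanishes on the first three spaces, $W_1$ and $W_3$ vanish on $E_1$ and on $E_2$, and $W_1$ vanishes on $E_1\oplus E_2$. With \eqref{eq:T} and \eqref{eq:T0} we obtain
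\[
q'\ge\binom{m+1}2+km+2+\dim T_0+k\ge\dim\Sigma+m+k=\dim\Sigma+\dim X.
\]

Suppose that equality holds. Then $W=W_1\oplus\dots\oplus W_4$, which gives (i), and we have equality in \eqref{eq:T0}. For $x\in X_0$ and $y\in F$, choose $A\in T$ that agrees with $xy^T-yx^T$ on $F$. The form $Q_A$ vanishes on $E_1$ and $E_2$, so it lies in $W_1\oplus W_3$. Consequently, it agrees on $E_1\oplus E_2$ with $Q_{A_0}$ for some $A_0\in T_0$. This means that $A$ and $A_0$ have the same block between $E_1$ and $E_2$. Thus $xy^T-yx^T=A-A_0\in T$.
\end{proof}

\section{Edges in the planes of rotation}\label{sec:flat}

Lemma \ref{lem:forms} proves \eqref{eq:goal} whenever $q-q'\ge\nu$, in particular for $\nu=0$. This section treats $\nu=1$ and $\nu=2$. We will renumber vertices, rotate $E_1$ and $E_2$ independently, and translate the simplex to obtain convenient coordinates.

Let $s,t\in\R$, $c\in\C$ and $w\in F$. By comparing the values of $\tau$, we obtain two criteria for the equivalence of a mirror pair:
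\begin{align}
(\pm\tfrac12+\ii s,\,c,\,w)\text{ are equivalent}&\iff sc=0,\text{ or both }s^2=\tfrac14\text{ and }w=0,\label{eq:M1}\\
(c,\,\pm\tfrac12+\ii t,\,w)\text{ are equivalent}&\iff c=0,\text{ or both }t=0\text{ and }w=0.\label{eq:M2}
\end{align}

\begin{lemma}\label{lem:one}
If $\nu=1$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma \ref{lem:forms}, $q=q'=\dim\Sigma+\dim X$. In particular, all mirror pairs are equivalent, the blocks are the classes, and both conclusions of that lemma apply at a regular point $S$.

Let $e=v^0-v^1$ be flat, and put the origin at the midpoint of $v^0$ and $v^1$. Then $v^2,\dots,v^n$ form a basis of $e^\perp$, and
\begin{equation}\label{eq:gram}
\|v^j\|^2=\tfrac34,\qquad(v^j)^Tv^l=\tfrac14\qquad(j,l\ge2,\ j\neq l).
\end{equation}
If $e\in E_2$, then by \eqref{eq:M2} each of these vectors lies in $E_1$ or in $E_1^\perp$. Both cases occur since the vectors span $e^\perp$. This contradicts \eqref{eq:gram}.

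Hence we may assume $e=(1,0,0)$. Put $e'=(\ii,0,0)$ and write $v^j=(\ii s_j,c_j,w_j)$ for $j\ge2$. Some $c_j$ is non-zero, and by \eqref{eq:M1},
\begin{equation}\label{eq:dich}
c_j\ne0\quad\Longrightarrow\quad s_j=0,\text{ or both }s_j^2=\tfrac14\text{ and }w_j=0 .
\end{equation}
No edge adjacent to $\{0,1\}$ is flat. Otherwise some $v^j$ would equal $\pm\frac{\sqrt3}2e'$. Then \eqref{eq:gram} would give $s_l^2=\frac1{12}$ for all other $l\ge2$, and \eqref{eq:dich} would force every $c_l$ to vanish. Since disjoint edges are orthogonal, there is at most one further flat edge.

\smallskip
\emph{Case 1: $\{0,1\}$ is the only flat edge.}
Let $\lambda_0,\lambda_1$ be the linear parts of the barycentric coordinates belonging to $v^0,v^1$. The form $\chi=-\lambda_0\lambda_1$ equals 1 on $\{0,1\}$ and 0 on all other edges, so $\chi\in W$. Moreover, $\lambda_0(u)-\lambda_1(u)=2e^Tu$, and therefore $\chi(e')\le0<\chi(e)$. If $X$ were orthogonal to $e'$, then all forms in Lemma \ref{lem:forms} (i) would agree at $e$ and $e'$. Thus there is $x\in X_0$ with $x^Te'\ne0$.

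Let $c_j\ne0$ and $y\in F$. Throughout $\Sigma$, define $e'$ as the quarter turn of $v^0-v^1$ in $E_1$. By \eqref{eq:dich}, $s_j=(e')^T(v^j-v^0)$ takes only the values $0,\pm\frac12$ on $\Sigma$, so it is locally constant. The tangent vector $xy^T-yx^T$ annihilates $e$, and the derivative of $s_j$ in its direction is $(x^Te')(y^Tw_j)$. Since $y$ was arbitrary, we conclude that $w_j=0$ whenever $c_j\ne0$.

Suppose that $c_l=0$ for some $l\ge2$. For any such $l$ and any $j$ with $c_j\ne0$, \eqref{eq:gram} gives $s_js_l=\frac14$. Hence $s_2,\dots,s_n$ all equal $\frac12$ or all equal $-\frac12$. The left side of \eqref{eq:var} for $a=e'$ is then $\frac{n-1}{2(n+1)}$, a contradiction.

So all $c_j$ are non-zero and all $w_j$ vanish, which implies $n=4$. Let $a_\pm$ count the indices with $s_j=\pm\frac12$. Now \eqref{eq:var} reads $a_++a_--\frac15(a_+-a_-)^2=2$, where $a_++a_-\le3$. Thus $a_+=a_-=1$. The edge between these two vertices has $|z_1|=1$ and is flat, which is again a contradiction.

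\smallskip
\emph{Case 2: $v^2-v^3=e'$ is flat as well.}
Now
\[
v^{2,3}=(\pm\tfrac\ii2,c,w),\qquad v^l=(0,c_l,w_l)\quad(l\ge4),
\]
where $|c|^2+\|w\|^2=\frac12$. By \eqref{eq:dich}, exactly one of $c$ and $w$ vanishes. The two flat edges span $E_1$ throughout $\Sigma$, so $X_0\subset E_2$ and $T_0=\{0\}$. Hence $W$ is spanned by the forms \eqref{eq:forms}.

Assume first $w=0$. Then $\pi(v^2-v^0)=\pi(v^1-v^2)$, so $X$ is orthogonal to $(0,c,0)$ and thus to $v^2-v^0$. For $l\ge4$, all forms \eqref{eq:forms} therefore agree on
\[
v^l-v^0=(-\tfrac12,c_l,w_l)\qquad\text{and}\qquad v^l-v^2=(-\tfrac\ii2,c_l-c,w_l).
\]
(For $|z_2|^2$, use that both are unit vectors.) By Lemma \ref{lem:simplex} (i) the two edges lie in one block, so they are equivalent. Their values of $\tau$ are $\frac14\overline{c_l}$ and $\frac14(\bar c-\overline{c_l})$. As $c\neq0$, these cannot be opposite, and we get $c_l=\frac c2$. But then the projection of $S$ to $E_2$ lies on a line, which is impossible.

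Assume now $c=0$, and put $y=(0,0,w)$. The $z_2$-component of $v^2-v^0$ vanishes throughout $\Sigma$. For $x\in X_0$, its derivative in the direction $xy^T-yx^T$ is $\frac x2$. Hence $X_0=\{0\}$, and every form in $W$ is invariant under the rotations of $E_2$.

The even function $16\,(y^Tu)\re\tau(u)$ is constant on classes. It vanishes on edges with both ends in $\{0,\dots,3\}$ or both ends in $\{4,\dots,n\}$. For $l\ge4$ we have $y^Tv^l=\frac14$ by \eqref{eq:gram}, so the function equals $\re c_l$ on $\{j,l\}$ for every $j\le3$. Let $\lambda$ be the linear form that is 0 at $v^0,\dots,v^3$ and 1 at the other vertices. Then the quadratic form $\lambda(u)\re z_2$ takes the same values on all edges, and so it belongs to $W$. This form is non-zero and vanishes whenever $\re z_2=0$. It cannot be invariant under the rotations of $E_2$, and this contradiction finishes the proof.
\end{proof}

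\begin{lemma}\label{lem:two}
If $\nu=2$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forms} we may assume $q-q'\le1$. We show that this determines the position of any $S\in\Sigma$ almost completely, and then count directly.

Flat edges in different planes are orthogonal and hence disjoint. So we may write
\[
v^{0,1}=(\pm\tfrac12+\ii s,\ii t,w),\qquad v^{2,3}=(0,\pm\tfrac12,0),\qquad v^l=(\ii s_l,\ii t_l,w_l)\quad(l\ge4).
\]
The edge lengths give
\begin{equation}\label{eq:gram2}
s^2+t^2+\|w\|^2=\tfrac12,\qquad s_l^2+t_l^2+\|w_l\|^2=\tfrac34,\qquad ss_l+tt_l+w^Tw_l=\tfrac14 .
\end{equation}

The four edges between $\{0,1\}$ and $\{2,3\}$ have the vectors $(\pm\frac12+\ii s,\pm\frac12+\ii t,w)$ and lie in one block. Up to a common non-zero factor, their values of $\tau$ are $1,a,b,ab$, where
\[
a=\left(\frac{1-2\ii s}{1+2\ii s}\right)^2,\qquad b=-\frac{1+2\ii t}{1-2\ii t}.
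\]
Let $\Gamma$ be the unit circle if $w\neq0$, and its quotient by $\pm1$ if $w=0$. The classes of the four edges correspond to the distinct elements among $1,a,b,ab$ in $\Gamma$. Observe that $a=\pm1$ if and only if $s^2\in\{0,\frac14\}$. Also $b\ne1$, while $b=-1$ if and only if $t=0$, and $b=\pm\ii$ if and only if $t^2=\frac14$.

If $b$ is trivial in $\Gamma$, then $w=0$, $t=0$ and $s^2=\frac12$, so $a$ is not trivial. Thus the four edges meet at least two classes. Since $q-q'\le1$, their block consists of exactly two classes, and every other block is a single class. Hence, in $\Gamma$, one of $a,b$ is trivial or $a=b$ has order two. By \eqref{eq:gram2} this leaves the following possibilities:
\begin{equation}\label{eq:list}
s=0;\qquad s^2=\tfrac14\text{ and one of }t,w\text{ vanishes};\qquad s^2=\tfrac12,\ t=0,\ w=0.
\end{equation}

Let $I=\{l\ge4:s_l\ne0\}$. If $I$ were empty, then \eqref{eq:var} for the coordinate $\im z_1$ would give $s^2=\frac{n+1}{4(n-1)}\in(\frac14,\frac12)$, contrary to \eqref{eq:list}.

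Let $l\in I$. We cannot have $t_l=0$ and $w_l=0$, since \eqref{eq:gram2} would then give $s^2=\frac1{12}$. By \eqref{eq:M2}, the mirror pair $\{2,l\},\{3,l\}$ is not equivalent. It therefore lies in the block of the four edges, and each of its members is equivalent to one of them. Consequently,
\[
s_l^2=s^2+\tfrac14,\qquad t_l=\pm t,\qquad w_l=\pm w .
\]
In the last two cases of \eqref{eq:list}, $ss_l$ is irrational while $tt_l+w^Tw_l$ is rational, contradicting \eqref{eq:gram2}. Hence $s=0$ and $s_l=\pm\frac12$. Furthermore, $t^2+\|w\|^2=\frac12$ and $\pm t^2\pm\|w\|^2=\frac14$. It follows that $t\ne0$, $w\neq0$ and
\[
(t_l,w_l)=\sigma(-t,w),\qquad\text{where }\sigma=\operatorname{sign}(\|w\|^2-t^2).
\]
So $I$ has at most two elements, and \eqref{eq:var} excludes $|I|=1$. We may thus assume that $I=\{4,5\}$ and $v^{4,5}=(\pm\frac\ii2,-\ii\sigma t,\sigma w)$.

Now $E_1$ is spanned by $v^0-v^1$ and $v^4-v^5$, and $E_2$ is spanned by $v^2-v^3$ and $v^0+v^1-\sigma(v^4+v^5)$. There are thus only finitely many positions of the two planes relative to the simplex. Hence $\Sigma$ lies in finitely many orbits of $\mathrm O(2)\times\mathrm O(2)\times\mathrm O(m)$, and $\dim\Sigma\le2+\binom m2$.

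Since $w\neq0$, the vector $\sigma(v^4-v^2)$ has the same image under $\pi$ as one of $(\pm\frac12,\pm\frac12+\ii t,w)$. The difference of these two vectors lies in $E_1\oplus E_2$ and has $\im z_2=-2t\neq0$. Together with the three flat edges it spans $E_1\oplus E_2$. Hence $X=F$.

The projections of $v^1,v^3,v^4,v^5$ to $F$ lie on the line through those of $v^0$ and $v^2$. Thus the remaining $m+1$ vertices, which include $v^0$ and $v^2$, have affinely independent projections. The edges between them give $\binom{m+1}2$ distinct non-flat classes, all with $|z_1|^2\le\frac14$. The edge $\{0,3\}$ gives one more, because it has the same $w$-component as $\{0,2\}$ and $b\ne1$. The edge $\{0,4\}$ gives another, because it has $|z_1|^2=\frac12$. Altogether,
\[
q-\nu\ge\binom{m+1}2+2=2+\binom m2+m\ge\dim\Sigma+\dim X.\qedhere
\]
\end{proof}

\section{Failure of covering and inscribing}

We can now complete the dimension count.

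\begin{proof}[Proof of Theorem \ref{thm:odd}]
For a type $\Sigma$, consider the semialgebraic set
\[
Z=\{(S,f)\in\Sigma\times\F:S\text{ is admissible for }f\}.
\]
By Lemmas \ref{lem:forms}, \ref{lem:one} and \ref{lem:two}, inequality \eqref{eq:goal} holds. Lemma \ref{lem:codim} then shows that the fibres of $Z$ over $\Sigma$ have dimension at most $\dim\F-\dim\Sigma$. Hence $\dim Z\le\dim\F$ by Proposition \ref{prop:sa}.

If $(S,f)\in Z$, then $(R_\theta S,f)\in Z$ for all $\theta$. So every non-empty fibre of $Z$ over $\F$ contains a circle, and the projection of $Z$ to $\F$ has dimension at most $\dim\F-1$. As there are finitely many types, almost every $f\in\F$ has no admissible simplex.
\end{proof}

For the remaining proofs we fix a polynomial $f$ as in Theorem \ref{thm:odd}.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
For small $\varepsilon>0$, the function $h(x)=\|x\|\left(\frac12+\varepsilon f(x/\|x\|)\right)$ has positive definite Hessian on $x^\perp$ at every $x\neq0$. It is therefore the support function of a smooth convex body $K$ (see \cite[Sections 1.7 and 2.5]{Sch}). This body has constant width 1 and tends to $\frac12\B_2$ as $\varepsilon\to0$.

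Every congruent copy of $U(S)$ is a translate of $U(S')$ for some $S'\in\Sn$, and no $S'$ is admissible for $\varepsilon f$. Hence Lemma \ref{lem:touch} gives (i) and (ii). Since $K$ has diameter 1, the last assertion follows with Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Let $K$ be as in Theorem \ref{thm:cover}. The function $S\mapsto R(K,U(S))$ is continuous and greater than 1 on the compact set $\Sn$. So it is at least $1+4\delta$ for some $\delta>0$. Choose a finite set $A\subset K$ of diameter 1 with $K\subset A+\delta\B_2$. Since $\B_2\subset2U(S)$, we obtain $R(A,U(S))\ge1+2\delta$ for all $S\in\Sn$. Thus $\rho=1+\delta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inscribed}]
For small $\varepsilon>0$, the set
\[
K_\varepsilon=\{x\in2\B_2:\|x\|^2+\varepsilon f(x)\le1\}
\]
is a smooth, strictly convex body in the interior of $2\B_2$, and it tends to $\B_2$ as $\varepsilon\to0$. Fix $S\in\Sn$. The vertices of $S-S$ are the edge vectors of $S$. Suppose that, along a sequence $\varepsilon\to0$, there are $c\in\R^n$ and $L\in\mathrm{GL}(n)$ such that $c+Lu$ lies on the boundary of $K_\varepsilon$ for all $u\in\E(S)$.

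Put $a=Lu$. Adding and subtracting the boundary equations for $c\pm a$ gives
\begin{align}
\|a\|^2+\tfrac\varepsilon2\big(f(c+a)+f(c-a)-2f(c)\big)&=1-\|c\|^2-\varepsilon f(c),\label{eq:even}\\
4c^Ta+\varepsilon\big(f(c+a)-f(c-a)\big)&=0.\label{eq:odd}
\end{align}
The left side of \eqref{eq:even} is $\|a\|^2(1+O(\varepsilon))$. So the right side, which does not depend on $u$, equals $r^2$ for some $r>0$. Along a subsequence, $L/r$ converges to a matrix $L_0$ with $\|L_0u\|=1$ for all $u\in\E(S)$. By Lemma \ref{lem:simplex} (i), $L_0$ is orthogonal.

Dividing \eqref{eq:odd} by $r$ shows that $c^T(L/r)u=O(\varepsilon)$ for all $u\in\E(S)$, and hence $c=O(\varepsilon)$. Thus $r\to1$, and we may assume $c/\varepsilon\to x$. Now divide \eqref{eq:odd} by $\varepsilon$ and pass to the limit. We obtain $f(L_0u)=-2x^TL_0u$ for all $u\in\E(S)$. So $L_0S$ is admissible for $f$, a contradiction. Therefore $K_\varepsilon$ has the claimed property for all sufficiently small $\varepsilon$.
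\end{proof}

\begin{remark}
The second plane of rotation is what separates $n\ge4$ from $n=3$. An odd function on the unit sphere of $\R^3$ that is invariant under the rotations about an axis depends only on the height along this axis. A regular tetrahedron with a horizontal facet has three edges of height zero and three edges of equal height, so it is admissible for every such function.
\end{remark}

\end{document}
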